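\documentclass[runningheads,envcountsame,envcountsect,11pt]{llncs}
\usepackage[a4paper,margin=0.85in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\SI}{\textsc{Subgraph Isomorphism}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Gt}{G^{\mathsf{t}}}
\newcommand{\Gf}{G^{\mathsf{f}}}

\begin{document}

\title{A Short Proof of the Dichotomy for Subgraph Isomorphism with One Excluded Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Subgraph Isomorphism with One Excluded Graph}
\institute{}
\maketitle

\begin{abstract}
Bodlaender, Hanaka, Kobayashi, Kobayashi, Okamoto, Otachi, and van der Zanden
classified the complexity of \SI{} on the graphs that exclude a fixed graph $H$
as a subgraph, a topological minor, or a minor, up to the two open cases $H=P_5$ and $H=2P_5$.
We give a simpler proof of their classification, which also settles these cases.
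The main step is a short reduction showing that the problem is NP-complete on forests of stars and double stars.
This one reduction replaces their hardness proof for $P_6$, their hardness proof for $3P_5$,
and their treatment of the remaining cases.
We also shorten their fixed-parameter algorithm and their randomized XP algorithm
by giving the two a common first step.
Fixed-parameter tractability by vertex integrity follows as well.

\keywords{Subgraph isomorphism \and forbidden subgraphs \and parameterized complexity}
\end{abstract}


\section{Introduction}

A \emph{subgraph isomorphism} from a graph $Q$ to a graph $G$ is an injective map
$\eta\colon V(Q)\to V(G)$ that sends edges to edges.
We write $Q\preceq G$ when such a map exists, and consider the corresponding decision problem.

\medskip
\begin{tabular}{ll}
\multicolumn{2}{l}{\SI}\\
\textbf{Input:} & A \emph{host} graph $G$ and a \emph{pattern} graph $Q$.\\
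\textbf{Question:}\ \ & Does $Q\preceq G$ hold?
\end{tabular}
\medskip

\noindent
In the problem \emph{on} a class $\mathcal{C}$, both graphs are taken from $\mathcal{C}$.

The problem can be solved in polynomial time on trees~\cite{Matula78},
but it is NP-complete already on \emph{linear forests}, that is, disjoint unions of paths~\cite{GareyJ79}.
Much of the literature therefore treats small patterns~\cite{AlonYZ95}
or bounds several parameters at once~\cite{MarxP14}.
The hardness on linear forests also places the problem outside the general framework of
Johnson et al.~\cite{JohnsonEtAl25} for classes with forbidden subgraphs,
which requires tractability on graphs of bounded treewidth.

Bodlaender et al.~\cite{BodlaenderEtAl20} studied patterns of unrestricted size in classes that exclude one graph $H$.
Write $P_r$ for the path on $r$ vertices, $X\cup Y$ for a disjoint union,
and $rX$ for $r$ disjoint copies of $X$.
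They gave algorithms for the case where $H$ is a linear forest with components of order at most~$4$.
They proved NP-completeness when $H$ is not a linear forest, when it contains $P_6$, and when it contains $3P_5$.
Finally, they reduced every other case, in randomized polynomial time, to $H=P_5$ or $H=2P_5$.
Two cases were still reported as open in 2026~\cite{EaglingVoseEtAl26},
and we know of no other proof of the classification.

\subsection{Our results}

We prove the two main theorems of~\cite{BodlaenderEtAl20} in the following stronger form.
In both, $\mathcal{C}$ is the class of graphs that exclude $H$ in any one of the three senses:
as a subgraph, as a topological minor, or as a minor.

\begin{theorem}
\label{thm:connected}
For a fixed connected graph $H$, \SI{} on $\mathcal{C}$ can be solved in polynomial time if $H\preceq P_4$,
and is NP-complete otherwise.
\end{theorem}

\begin{theorem}
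\label{thm:general}
For a graph $H$, connected or not, \SI{} on $\mathcal{C}$
\begin{enumerate}
\item[(a)] is fixed-parameter tractable in $|V(H)|$ if $H$ is a linear forest
whose components have order at most~$4$, and at most one of them has order exactly~$4$;
\item[(b)] has a randomized XP algorithm in $|V(H)|$ if $H$ is a linear forest
whose components have order at most~$4$;
\item[(c)] is NP-complete for every fixed $H$ not covered by~(b).
\end{enumerate}
\end{theorem}

Part~(c) contains the three hardness claims of~\cite{BodlaenderEtAl20}.
It also contains their claim about the remaining cases.
Indeed, every case is in NP, so by~(c) every case reduces to $H=P_5$ and to $H=2P_5$, even deterministically.

The main simplification comes from proving this stronger hardness result directly (Theorem~\ref{thm:p5}).
From the reduction for $3P_5$ in~\cite{BodlaenderEtAl20} we borrow the source problem,
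and the idea of letting one double star of the pattern block one of two double stars of the host.
That reduction steers stars to their intended places with two extra vertices of high degree,
and these vertices create copies of $P_5$.
We show that a counting argument does the steering without any extra vertices.
The resulting gadgets behave like the \textsc{and} and \textsc{or} vertices of the constraint logic of
Hearn and Demaine~\cite{HearnD05}.

Our algorithms keep the basic ingredients of~\cite{BodlaenderEtAl20}:
a small deletion set $T$ in the host, colors that record adjacency to $T$,
an integer program over component types, and color histograms.
The difference is that both algorithms now start by guessing the entire preimage of $T$.
For~(a), the original proof guesses only a part of this preimage.
It then has to repair the host by guessing three families of unused edges, and this stage disappears.
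We keep the number of guesses small by working up to symmetry between components,
a standard device for vertex integrity~\cite{BodlaenderEtAl20,GimaEtAl22}.
For~(b), we count isolated vertices of the pattern rather than unused vertices of the host.
This removes one guessing stage and one matching stage, and leaves a single coefficient of a determinant to be tested.
That test is the usual algebraic method for exact matching~\cite{Lovasz79,MulmuleyVV87},
a problem already used for subgraph isomorphism in~\cite{BodlaenderEtAl20,JansenM15,MarxP14}.

No result of~\cite{BodlaenderEtAl20} is assumed below.
Section~\ref{sec:connected} proves Theorem~\ref{thm:connected} and all the hardness claims,
and Section~\ref{sec:disconnected} gives the two remaining algorithms.


\section{Preliminaries and basic observations}

Besides bipartite matching and the NP-completeness of \textsc{Sat} and \textsc{3-Partition}, we use two classical results.
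\begin{itemize}
\item \emph{Lenstra's theorem}~\cite{Kannan87,Lenstra83}.
Whether a system of linear inequalities with $p$ variables and encoding length $\ell$ has an integer solution
can be decided in time $f(p)\,\ell^{O(1)}$, for a computable function $f$.
\item \emph{The Schwartz--Zippel lemma}~\cite{Schwartz80,Zippel79}.
A nonzero integer polynomial of total degree $m\ge1$ vanishes with probability at most $1/2$
when its variables are drawn independently and uniformly from $\{1,\dots,2m\}$.
\end{itemize}

We call $G$ \emph{$H$-free} if $H\not\preceq G$.
Every subgraph is a topological minor, and every topological minor is a minor.
It is thus enough to give algorithms for $H$-free hosts, and to prove hardness for graphs without an $H$ minor.
Membership in NP is always clear.
The first lemma is folklore.

\begin{lemma}
\label{lem:linear}
If $H$ is not a linear forest, then \SI{} is NP-complete on graphs without an $H$ minor.
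\end{lemma}
\begin{proof}
Given positive integers $a_1,\dots,a_{3m}$ in unary with sum $mB$,
it is NP-complete to decide whether they can be split into $m$ groups of sum $B$
(\textsc{3-Partition}~\cite{GareyJ79}).
Such a split exists exactly when $P_{a_1}\cup\dots\cup P_{a_{3m}}\preceq mP_B$.
All minors of these two graphs are linear forests.
\qed
\end{proof}

Our algorithms need only one fact about $P_4$-free graphs.

\begin{lemma}
\label{lem:meet}
In a connected $P_4$-free graph, every two edges share a vertex.
\end{lemma}
\begin{proof}
Two disjoint edges, together with a shortest path between them, form a path on at least four vertices.
\qed
\end{proof}

Call a component \emph{nontrivial} if it has an edge.
By Lemma~\ref{lem:meet}, a component of a $P_4$-free host can receive at most one nontrivial component of the pattern.


\section{Excluding a connected graph}
\label{sec:connected}

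We begin with the easy side.

\begin{lemma}
\label{lem:p4}
\SI{} can be solved in polynomial time when the host is $P_4$-free.
\end{lemma}
\begin{proof}
Reject if $|V(Q)|>|V(G)|$ or $P_4\preceq Q$.
Otherwise, the isolated vertices of $Q$ can always be placed last.
Hence $Q\preceq G$ exactly when the nontrivial components of $Q$ can be assigned
to distinct components of $G$ that contain them.
This is a bipartite matching problem.
Containment is checked by inspection,
since a nontrivial component whose edges pairwise meet is a star or a triangle.
\qed
\end{proof}

The \emph{star} $S_a$ consists of a \emph{center} with $a$ pendant leaves.
The \emph{double star} $D_{a,b}$ consists of two adjacent centers with $a$ and $b$ pendant leaves, respectively.
The \emph{weight} of a center is the number of its pendant leaves.

\begin{theorem}
\label{thm:p5}
\SI{} is NP-complete when the host is a disjoint union of double stars
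and the pattern is a disjoint union of stars and double stars.
\end{theorem}
\begin{proof}
We reduce from \textsc{Sat} for formulas in which every variable occurs twice positively and once negatively,
in three different clauses, and no clause is empty.
This case is NP-complete by a standard argument~\cite{Tovey84}, which we recall.
Start from a CNF formula in which no clause is empty or repeats a variable, and list every clause twice.
Replace the $r\ge2$ occurrences of each variable by new variables $u_1,\dots,u_r$,
and add the clauses $\overline{u}_i\vee u_{i+1}$, with indices modulo $r$.
Finally, flip the sign of every variable that now has two negative occurrences.

Identify the variables and the clauses with distinct integers $1,\dots,N$.
We say that a center of weight $3z+\ell$, where $\ell\in\{0,1,2\}$, has \emph{owner} $z$ and \emph{level} $\ell$.
For each occurrence $e$ of a variable $u$ in a clause $c$,
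put two double stars $\Gt_e$ and $\Gf_e$ into $G$, and one double star $Q_e$ into $Q$, as follows.
\[
\renewcommand{\arraystretch}{1.25}
\setlength{\arraycolsep}{8pt}
\begin{array}{l|ll|l}
\text{occurrence } e \text{ of } u & \Gt_e & \Gf_e & Q_e\\ \hline
\text{first positive}  & D_{3u,\;3c+1}   & D_{3u+1,\;3c} & D_{3u,\;3c}\\
\text{second positive} & D_{3u+1,\;3c+1} & D_{3u+2,\;3c} & D_{3u+1,\;3c}\\
\text{negative}        & D_{3u,\;3c+1}   & D_{3u+2,\;3c} & D_{3u,\;3c}
\end{array}
\]
Note that $Q_e$ fits into each of $\Gt_e$ and $\Gf_e$. We complete $Q$ by adding
\begin{itemize}
\item the three stars $S_{3u}$, $S_{3u+1}$, and $S_{3u+2}$, for each variable $u$;
\item one star $S_{3c+1}$ and $r-1$ stars $S_{3c}$, for each clause $c$ with $r$ literals.
\end{itemize}
The construction takes polynomial time.
We claim that $Q\preceq G$ if and only if the formula is satisfiable.

\paragraph{The if direction:}
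Take a satisfying assignment.
For each occurrence $e$, keep $\Gt_e$ free if the literal is true and $\Gf_e$ free if it is false,
and embed $Q_e$ in the other double star.
In the order of the table, the three free centers owned by a variable $u$ have levels $0,1,2$ if $u$ is true,
and $1,2,0$ if $u$ is false.
In both cases they can host the three stars of $u$.
A clause with $r$ literals owns $r$ free centers, and at least one of them has level~$1$.
So they can host the $r$ stars of the clause.

\paragraph{The only if direction:}
Let $\eta$ be a subgraph isomorphism from $Q$ to $G$.
It maps centers to centers, as these are exactly the vertices of degree greater than~$1$.
A variable or clause involved in $r$ occurrences owns $2r$ centers in $G$ and $2r$ centers in $Q$.
In particular, $\eta$ is a bijection on the centers.
It therefore maps leaves to leaves, so it decreases no weight, and hence no owner.
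But the sum of the owners over all centers is the same in $Q$ as in $G$. Therefore
\begin{center}
\emph{$\eta$ preserves the owner of every center and does not decrease its level.}
\end{center}

A variable occurs at most once in a clause, so it follows that $Q_e$ is mapped into $\Gt_e$ or $\Gf_e$.
Call the other one of these two \emph{free}, and call $e$ \emph{selected} if $\Gt_e$ is free.
The centers of all stars of $Q$ are mapped into free double stars.
For a clause $c$, the center of $S_{3c+1}$ can only go to some $\Gt_e$ with $e$ in $c$.
Thus every clause has a selected occurrence.

Suppose that the negative occurrence of $u$ is selected.
Of the three free centers owned by $u$, the one belonging to this occurrence then has level~$0$.
By the table, $S_{3u+2}$ must use $\Gf_e$ for the second positive occurrence $e$,
and then $S_{3u+1}$ must use $\Gf_{e'}$ for the first positive occurrence $e'$.
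So neither positive occurrence is selected.
Now set a variable to false exactly when its negative occurrence is selected.
This makes every selected occurrence true, and satisfies the formula.
\qed
\end{proof}

Every component of the graphs in Theorem~\ref{thm:p5} is a tree of diameter at most~$3$.
Taking minors preserves this property, so no minor of these graphs contains $P_5$.
With Lemma~\ref{lem:linear}, we obtain NP-completeness whenever $H$ contains $P_5$ or is not a linear forest.
This is Theorem~\ref{thm:general}(c).
It covers every connected $H\not\preceq P_4$, and Lemma~\ref{lem:p4} covers $H\preceq P_4$.
Hence Theorem~\ref{thm:connected} is proved as well.


\section{Excluding a disconnected graph}
\label{sec:disconnected}

The two algorithms of this section assume nothing about $Q$, and they begin in the same way.
Let $n=|V(G)|$.
We reject if $|V(Q)|>n$, and otherwise add isolated vertices to $Q$ until $|V(Q)|=n$.
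This does not change the answer, and it makes every subgraph isomorphism a bijection.

Let a set $T=\{t_1,\dots,t_k\}\subseteq V(G)$ be given.
A \emph{guess} is a tuple $(s_1,\dots,s_k)$ of distinct vertices of $Q$
such that $t_i$ and $t_j$ are adjacent whenever $s_i$ and $s_j$ are.
It is \emph{correct} if some subgraph isomorphism from $Q$ to $G$ maps each $s_i$ to $t_i$.
Thus $Q\preceq G$ exactly when a correct guess exists.

For a guess, let $Q'=Q-\{s_1,\dots,s_k\}$ and $G'=G-T$.
Give each vertex $v$ of $Q'$ the \emph{color} $\col(v)=\{i\mid s_i\in N_Q(v)\}$,
and each vertex $v$ of $G'$ the color $\col(v)=\{i\mid t_i\in N_G(v)\}$.
For colored graphs $X$ and $Y$, write $X\sqsubseteq Y$ if some subgraph isomorphism $\eta$ from $X$ to $Y$
satisfies $\col(v)\subseteq\col(\eta(v))$ for all $v$.
For $Q'$ and $G'$, this condition says precisely that the edges between $Q'$ and the $s_i$ are preserved. Hence
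\begin{center}
\emph{a guess is correct if and only if $Q'\sqsubseteq G'$.}
\end{center}

\subsection{Subgraph isomorphism on $(P_4\cup rP_3)$-free graphs}

\begin{theorem}
\label{thm:fpt}
Suppose that we are given a set $T$ of $k$ vertices such that every component of $G-T$ has order at most $d$.
Then \SI{} is fixed-parameter tractable in $k+d$.
\end{theorem}
\begin{proof}
In this proof, \emph{bounded} means bounded by a computable function of $k+d$.

\paragraph{Listing the guesses:}
While $Q$ has a component of order greater than $d$, set aside $d+1$ of its vertices that induce a connected subgraph,
and continue with the remaining graph.
The image of each such set under a subgraph isomorphism must meet $T$, so we reject if we find more than $k$ sets.
Otherwise their union $Z$ has at most $k(d+1)$ vertices, and the components of $Q-Z$ have order at most $d$.

Call two components of $Q-Z$ \emph{equivalent}
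if some isomorphism between them preserves the neighborhood in $Z$ of every vertex.
The number of equivalence classes is bounded,
and any permutation of the components within their classes is realized by an automorphism of $Q$ that fixes $Z$.
Mark $k$ components in each class, or all of them if there are fewer.
A guess meets at most $k$ components,
so some automorphism moves it into the union of $Z$ and the marked components.
Automorphisms of $Q$ take correct guesses to correct guesses.
Hence it suffices to test the guesses inside this union, and their number is bounded.

\paragraph{Testing a guess:}
Discard the guess if $Q'$ has a component of order greater than $d$.
A \emph{type} is a connected colored graph of order at most $d$, up to color-preserving isomorphism.
Let $a_\tau$ and $b_\tau$ be the numbers of components of type $\tau$ in $Q'$ and $G'$, respectively.
For each type $\tau$ and each colored graph $L\sqsubseteq\tau$, again up to isomorphism and not necessarily connected,
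take a nonnegative integer variable $y_{L,\tau}$.
Let $\mu_\sigma(L)$ be the number of components of type $\sigma$ in $L$, and consider the system
\[
\sum_{L} y_{L,\tau}=b_\tau \quad\text{for every type }\tau,
\qquad\qquad
\sum_{L,\tau}\mu_\sigma(L)\,y_{L,\tau}=a_\sigma \quad\text{for every type }\sigma.
\]
If $Q'\sqsubseteq G'$, then the preimage of each component of $G'$ is a union of components of $Q'$.
We get a solution by letting $y_{L,\tau}$ count the components of type $\tau$ whose preimage is isomorphic to $L$.
Conversely, given a solution, the first equations let us assign to each component of $G'$ a graph $L$ that embeds in it,
with the pair $(L,\tau)$ used $y_{L,\tau}$ times.
The second equations say that the disjoint union of the assigned graphs is isomorphic to $Q'$,
so $Q'\sqsubseteq G'$.
The number of variables is bounded, and Lenstra's theorem finishes the proof.
\qed
\end{proof}

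To deduce Theorem~\ref{thm:general}(a), let $r=|V(H)|$.
Then $H\preceq P_4\cup rP_3$, so $G$ is $(P_4\cup rP_3)$-free.
If $G$ is $P_4$-free, we use Lemma~\ref{lem:p4}.
Otherwise, we delete from $G$ the vertices of one $P_4$, and then of copies of $P_3$ for as long as possible.
At most $r-1$ copies of $P_3$ are found.
So the set $T$ of deleted vertices has size at most $3r+1$, and Theorem~\ref{thm:fpt} applies with $d=2$.

\subsection{Subgraph isomorphism on $rP_4$-free graphs}

\begin{theorem}
\label{thm:xp}
Suppose that we are given a set $T$ of $k$ vertices such that $G-T$ is $P_4$-free.
Then \SI{} has a randomized $n^{O(2^k)}$-time algorithm
that rejects every no-instance and accepts every yes-instance with probability at least $1/2$.
\end{theorem}
\begin{proof}
We test each of the at most $n^k$ guesses, and accept if one of them passes.
Let $Y_1,\dots,Y_m$ be the components of $G'$. If $m=0$, every guess is correct, so assume $m\ge1$.
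Discard the guess if $Q'$ contains $P_4$ or has more than $m$ nontrivial components;
the latter is justified by Lemma~\ref{lem:meet}.

\paragraph{Distributing the components:}
A \emph{histogram} is a map $h$ from the $2^k$ colors to $\{0,\dots,n\}$.
Let $I_h$ be the edgeless graph with $h(\gamma)$ vertices of each color $\gamma$.
Write $Q'=X_1\cup\dots\cup X_m\cup I_g$, where each $X_i$ is a nontrivial component or has no vertices, and put
\[
W_{i,j}=\{h \mid X_i\cup I_h\sqsubseteq Y_j\}.
\]
Each $Y_j$ receives at most one nontrivial component, together with some isolated vertices.
Thus $Q'\sqsubseteq G'$ if and only if there are a permutation $\pi$ of $\{1,\dots,m\}$
and histograms $h_1,\dots,h_m$ such that
\begin{equation}
\label{eq:split}
h_i\in W_{i,\pi(i)}\ \text{ for all } i,\qquad\text{and}\qquad h_1+\dots+h_m=g.
\end{equation}

We compute the sets $W_{i,j}$ in time $n^{O(2^k)}$ by testing every $h$.
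If $X_i$ has an edge, then by Lemma~\ref{lem:meet} its two ends cover all edges of $X_i\cup I_h$,
and we try all valid images for these two vertices.
The vertices still to be placed are pairwise nonadjacent.
Each of them therefore has its own list of admissible images,
and choosing distinct images from the lists is a bipartite matching problem.

\paragraph{Testing condition~\eqref{eq:split}:}
Take an indeterminate $x_\gamma$ for each color, and write $x^h=\prod_\gamma x_\gamma^{h(\gamma)}$.
With further indeterminates $z_{i,j}$, define an $m\times m$ matrix $M$ by
$M_{i,j}=z_{i,j}\sum_{h\in W_{i,j}}x^h$.
The coefficient of $x^g$ in $\det M$ is
\[
p(z)=\sum_{\pi}\operatorname{sgn}(\pi)\,N_\pi\prod_{i=1}^m z_{i,\pi(i)},
\]
where $N_\pi$ is the number of tuples $(h_1,\dots,h_m)$ that satisfy~\eqref{eq:split} for $\pi$.
Different permutations give different monomials, so $p$ is nonzero exactly when the guess is correct.
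Draw the $z_{i,j}$ at random from $\{1,\dots,2m\}$, and let the guess pass if $p(z)\neq0$.
An incorrect guess never passes.
By the Schwartz--Zippel lemma, a correct guess passes with probability at least $1/2$.

It remains to evaluate $p(z)$.
Once the $z_{i,j}$ are fixed, $\det M$ is a polynomial in $2^k$ variables, of degree at most $n^2$ in each.
We interpolate it from its values on the grid $\{0,\dots,n^2\}^{2^k}$.
Each value is the determinant of an integer matrix with entries of $O(2^k n\log n)$ bits,
so the total time is $n^{O(2^k)}$.
\qed
\end{proof}

To deduce Theorem~\ref{thm:general}(b), let $r=|V(H)|$ again.
Then $H\preceq rP_4$, so $G$ is $rP_4$-free.
Deleting copies of $P_4$ from $G$ for as long as possible gives a set $T$ of at most $4(r-1)$ vertices,
to which Theorem~\ref{thm:xp} applies.
All parts of Theorem~\ref{thm:general} are now proved.


\section{Remarks on structural parameters}

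The results of~\cite{BodlaenderEtAl20} on vertex integrity and tree-depth also follow from the proofs above.
If $G$ has vertex integrity at most $k$,
then some set of at most $k$ vertices meets every connected subgraph of order $k+1$.
Greedily deleting such subgraphs therefore stops after at most $k$ rounds.
It yields a set $T$ of at most $k(k+1)$ vertices whose removal leaves components of order at most $k$.
By Theorem~\ref{thm:fpt}, \SI{} is thus fixed-parameter tractable in the vertex integrity of the host.
On the other hand, stars and double stars have tree-depth at most~$3$,
so Theorem~\ref{thm:p5} gives NP-completeness on forests of tree-depth at most~$3$.


\end{document}
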